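\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\boxminus}
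\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Arithmetic progressions and random walks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and de Saxc\'e on quantitative
equidistribution of linear random walks on the torus. It uses no discretized
sum-product or projection theorem, and no expansion in finite groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof that linear random walks on
the torus equidistribute. Let $\mu$ be a probability measure on $\SL_d(\Z)$, and
let $g_1,g_2,\dots$ be independent matrices with law $\mu$. The walk issued from
a point $x$ of $\T^d=\R^d/\Z^d$ is the sequence
\[ x_n=g_n\cdots g_1x, \]
whose $n$-th term has law $\mu^{*n}*\delta_x$. The measure $\mu$ has a
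\emph{finite exponential moment} if $\norm{g}^\eps$ is $\mu$-integrable for some
$\eps>0$. The following result is due to He and de Saxc\'e
\cite[Theorem~1.1]{HS}.

\begin{theorem}[Equidistribution]
\label{thm:qual}
Let $\mu$ be a probability measure on $\SL_d(\Z)$, $d\geq2$, whose support
generates a semigroup $\Gamma$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\mu$ has a finite exponential moment;
\item $\Gamma$ acts irreducibly on $\R^d$;
\item the Zariski closure $\Gbb$ of $\Gamma$ is connected.
\end{enumerate}
If $x\in\T^d$ is irrational, then $\mu^{*n}*\delta_x$ tends weakly to the Haar
measure.
\end{theorem}

The case where $\Gamma$ is proximal goes back to Bourgain, Furman, Lindenstrauss
and Mozes \cite{BFLM}, and convergence in Ces\`aro mean follows from the work of
Benoist and Quint \cite{BQ1,BQ3}. Theorem~\ref{thm:qual} is a consequence of the
main result of He and de Saxc\'e \cite[Theorem~1.2]{HS}, which is the statement
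we shall prove.

\begin{theorem}[Quantitative equidistribution]
\label{thm:main}
Let $\mu$ be as in Theorem~\ref{thm:qual}, with top Lyapunov exponent
$\lambda_1$. For each $\lambda\in(0,\lambda_1)$ there is $C=C(\mu,\lambda)>0$
with the following property. Suppose that $x\in\T^d$, $t\in(0,1/2)$ and
$a\in\Z^d\setminus\{0\}$ satisfy
\[ \abs{\widehat{\mu^{*n}*\delta_x}(a)}\geq t
\quad\text{for some}\quad n\geq C\log\frac{\norm a}{t}. \]
Then $d(x,x')\leq e^{-\lambda n}$ for some $x'\in(\frac1q\Z^d)/\Z^d$, where $q$
is an integer such that $1\leq q\leq(\norm a/t)^C$.
\end{theorem}

The proof in \cite{HS} rescales $\mu^{*n}$ to a measure on a real matrix algebra
and establishes Fourier decay for that measure. This requires a discretized
sum-product theorem \cite{He}, whose hypotheses are verified using the expansion
theorem of Salehi Golsefidy and Varj\'u \cite{SGV}. A granulation argument and two
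bootstraps, modelled on \cite{BFLM}, then lead to the rational point. The
extensions in \cite{HLL,HS2} use the same strategy. Short proofs of discretized
sum-product and projection theorems have since been found \cite{GKZ,OSW,OR}, and
expansion is no longer needed to prove escape from subvarieties \cite{BB}. These
results simplify some of the inputs, but we know of no earlier proof that avoids
discretized sum-product estimates and the subsequent bootstrap.

\bigskip

Our proof never rescales the matrices, and all its combinatorics concerns finite
sets of integer points. It runs as follows, with $m\asymp\log(\norm a/t)$ and $R$
exponential in $m$.
\begin{enumerate}[label=(\arabic*)]
\item Go back along the walk, $m$ steps at a time, a bounded number of times. At
each stage, the Balog--Szemer\'edi--Gowers theorem gives a set $S_i\subset\Z^d$
of small doubling on which the Fourier coefficients are large. Many matrices send
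$S_i-S_i$ into a few translates of $S_{i+1}-S_{i+1}$.
\item Bounded sums of products of these matrices produce a large part of an
arithmetic progression of length $R^M$, where $M$ is as large as we wish. Hence
the last set $S_i$ also contains a large part of such a progression.
\item If $b$ is the common difference of the progression, it follows that at a
time $n'=n-O(m)$, the point $bx_{n'}\in\T$ often lies in a fixed arc of length
$R^{-M}$.
\item An equivariant image of the walk in an auxiliary torus is then often very
close to the origin. Since the origin repels the walk, this image started
exponentially close to it, which means that $x$ is close to a rational point.
\end{enumerate}

\bigskip

The new ingredient is step (2), which is Theorem~\ref{thm:sumprod} below. Its
proof is a direct counting argument. The device of considering the first integer
that is not a ratio of differences is borrowed from the sum-product theory of
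prime fields \cite{BKT,GK}; see also \cite{EM,GKZ}. The use of
the Balog--Szemer\'edi--Gowers theorem on large Fourier coefficients comes from
\cite{BK,BGK}, and step (3) is an easy one-dimensional counterpart of
\cite[Proposition~7.5]{BFLM}. Step (4) uses a drift function in the manner of
Eskin and Margulis \cite{EMa}, as does \cite{HS2}.

We use no result of \cite{HS}. We quote Furstenberg's theorem on the top Lyapunov
exponent (Theorem~\ref{thm:furstenberg}), the semisimplicity of $\Gbb$, and three
textbook facts about sumsets (Theorem~\ref{thm:additive}).

\begin{notation}
Points of $\T^d$ are columns and frequencies are rows, so that
$\hat\nu(b)=\int e(by)\dd\nu(y)$, where $e(\theta)=e^{2\pi i\theta}$. Vectors
carry the Euclidean norm and matrices the operator norm, and $\Ball(R)$ is the
closed ball of radius $R$ about $0$. For $\theta\in\T=\R/\Z$, $\abs\theta$ is the
distance to $0$. The cardinality of a set $A$ is $\abs A$, and
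$jA=\{j\alpha\mid\alpha\in A\}$ always denotes a dilate. We write
$\mu_n=\mu^{*n}$, and $f\ll g$ means $f=O(g)$.
\end{notation}

\section{Sum-product and arithmetic progressions}
\label{sc:sumprod}

In this section we show that boundedly many sums and products of large sets of
integer matrices produce a large part of a long arithmetic progression. We fix
$d\geq2$, $\kappa\in(0,1)$ and an integer $M\geq1$. The integer $R$ is large in
terms of these parameters, and $Q=R^M$.

\begin{definition}[Rich sets]
A set $G\subset\Mat_d(\Z)\cap\Ball(R)$ of integer matrices is
\emph{$(R,\kappa)$-rich} if, for every $b\in\Z^d\setminus\{0\}$, the set $bG$
spans $\R^d$ and has at least $R^\kappa$ elements.
\end{definition}

\begin{theorem}[Progressions in sums of products]
\label{thm:sumprod}
There are integers $s,r\geq1$, depending only on $d,\kappa,M$, such that the
following is true for $R$ large. Let $G_1,\dots,G_s$ be $(R,\kappa)$-rich, and
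let $A\subset\Z^d\cap\Ball(R^2)$ have at least $R^\kappa$ elements. Then some sum
of at most $r$ sets of the form $Av$, with $v\in\pm G_1\cdots G_s$, contains at
least $QR^{-\kappa}$ terms of a progression
\[ z+b,\ z+2b,\ \dots,\ z+Qb,\qquad z,b\in\Z^d,\quad 0<\norm b\leq R^{s+3}. \]
\end{theorem}

We first find a progression in a sum of dilates $j_1A+\dots+j_kA$. We then show
that, up to a common factor, the scalars $j_i$ are short sums of products.

\subsection{Sums of dilates}

\begin{lemma}
\label{lm:dilates}
Fix an integer $k>d(M+2)/\kappa$. For $R$ large and $A$ as in
Theorem~\ref{thm:sumprod}, there are $j_1,\dots,j_k\in\{1,\dots,Q\}$ such that
$j_1A+\dots+j_kA$ contains at least $QR^{-\kappa}$ terms of a progression
$z+y,\dots,z+Qy$ with $y\in(A-A)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Call a finite nonempty set $B\subset\Z^d$ \emph{sparse} if it contains fewer than
$QR^{-\kappa}$ terms of every such progression. For $B$ sparse, consider the
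equation
\[ z+j\alpha=z'+j\alpha',\qquad z,z'\in B,\quad \alpha,\alpha'\in A,\quad
1\leq j\leq Q. \]
It has $Q\abs A\abs B$ solutions with $\alpha=\alpha'$. For given $z$ and
$\alpha\neq\alpha'$, it has at most $QR^{-\kappa}$. As $\abs A\geq R^\kappa$,
some value of $j$ accounts for at most $2R^{-\kappa}\abs A^2\abs B$ solutions.
For this $j$, the Cauchy--Schwarz inequality gives
\[ \abs{B+jA}\geq\tfrac12R^\kappa\abs B. \]
Start from $B=\{0\}$ and repeat this step as long as the set is sparse. After $k$
steps we would have $(R^\kappa/2)^k$ integer points in $\Ball(kR^{M+2})$, which
is impossible for $R$ large. So we reach a set that is not sparse in fewer than
$k$ steps, and the remaining $j_i$ can be chosen arbitrarily.
\end{proof}

\subsection{Integers as ratios}

A product of nonzero matrices can vanish, so it is convenient to work first with
tensor products over $\Z$. Let $(G_i)_{i\in I}$ be a finite family of subsets of
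$\Mat_d(\Z)$. A \emph{monomial} over $I$ is a tensor $\pm\bigotimes_{i\in I}g_i$
with $g_i\in G_i$. A tensor has \emph{length} at most $C$ if it is a sum of at
most $C$ monomials. An integer $j$ is a \emph{$C$-ratio} over $I$ if there is a
nonzero pure tensor $u=\bigotimes_{i\in I}u_i$, with $u_i\in\Mat_d(\Z)$, such
that both $u$ and $ju$ have length at most $C$.

\begin{lemma}
\label{lm:ratio}
There are integers $p,C\geq1$, depending only on $d,\kappa,M$, with the following
property. If $\abs I=p$ and each $G_i\subset\Mat_d(\Z)\cap\Ball(R)$ has at least
$R^\kappa$ elements, then every $j\in\{1,\dots,Q\}$ is a $C$-ratio over $I$.
\end{lemma}

\begin{proof}
Put $C_0=1$ and $C_{c+1}=6C_c^2$. We prove by induction on $c\geq0$ that, if
$\abs I=2^c$, then one of the following holds.
\begin{enumerate}
\item\label{it:all} Every $j\in\{1,\dots,Q\}$ is a $C_c$-ratio over $I$.
\item\label{it:big} There are $i\in I$, a nonzero pure tensor $w$ over
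$I\setminus\{i\}$, and a set $B\subset\Mat_d(\Z)\cap\Ball(R(2Q)^c)$ with
$\abs B\geq R^{\kappa2^c}$, such that $\beta\otimes w$ has length at most $C_c$
for all $\beta\in B$. Here $\beta$ occupies the position $i$.
\end{enumerate}
This suffices. Indeed, for $R\geq3$, the ball in \ref{it:big} has at most
$R^{d^2(2+c(M+1))}$ integer points, so \ref{it:big} fails once
$\kappa2^c>d^2(2+c(M+1))$.

For $c=0$, \ref{it:big} holds with $B=G_i$ and $w=1$. Now let $\abs I=2^{c+1}$,
and split $I$ into halves $I'$ and $I''$. A $C$-ratio over one half is a
$C$-ratio over $I$, as one sees by tensoring with a nonzero monomial over the
other half. So we may assume that both halves satisfy \ref{it:big}, with data
$(B',w')$ and $(B'',w'')$.

Say that $j$ \emph{collapses} a set $B$ if the map
$(\beta_1,\beta_2)\mapsto\beta_1+j\beta_2$ is not injective on $B\times B$. If
$j$ collapses $B'$, there is $y\neq0$ such that $y$ and $jy$ belong to $B'-B'$,
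and the tensor $y\otimes w'$ shows that $j$ is a $2C_c$-ratio over $I'$. The same
goes for $B''$ and $I''$. Thus, if every $j\in\{1,\dots,Q\}$ collapses both sets,
then \ref{it:all} holds for $I$.

Otherwise, let $j\leq Q$ be the least positive integer that fails to collapse one
of them, say $B'$. Since $1$ collapses both, we have $j\geq2$, and $j-1$
collapses $B''$. Hence there is a nonzero pure tensor $u$ over $I''$ such that
$u$ and $(j-1)u$ have length at most $2C_c$. Then $ju$ has length at most $4C_c$.
Set
\[ B=B'+jB'\quad\text{and}\quad w=w'\otimes u. \]
We have $\abs B=\abs{B'}^2$ and $B\subset\Ball(R(2Q)^{c+1})$. For
$\beta_1,\beta_2\in B'$, the tensor
\[ (\beta_1+j\beta_2)\otimes w
=(\beta_1\otimes w')\otimes u+(\beta_2\otimes w')\otimes ju \]
has length at most $6C_c^2$. So \ref{it:big} holds for $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumprod}]
Take $j_1,\dots,j_k$ and $y$ from Lemma~\ref{lm:dilates}, take $p$ and $C$ from
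Lemma~\ref{lm:ratio}, and let $s=2kp$ and $r=kC^k$. Divide the sets
$G_2,G_4,\dots,G_s$ into $k$ groups of $p$, and apply Lemma~\ref{lm:ratio} to the
$i$-th group and the integer $j_i$. The product of the $k$ resulting tensors is a
nonzero pure tensor $u=u_1\otimes\dots\otimes u_{kp}$ such that
$u,j_1u,\dots,j_ku$ all have length at most $C^k$.

Since the sets $G_{2i-1}$ are rich and $u_i\neq0$, we can choose successively
$h_i\in G_{2i-1}$ such that $yh_1u_1\cdots h_iu_i\neq0$. Let $U$ be the image of
$u$ under the linear map
\[ \beta_1\otimes\dots\otimes\beta_{kp}\longmapsto
h_1\beta_1h_2\beta_2\cdots h_{kp}\beta_{kp}. \]
Each of $U,j_1U,\dots,j_kU$ is a sum of at most $C^k$ elements of
$\pm G_1\cdots G_s$. Therefore
\[ (j_1A+\dots+j_kA)U=A(j_1U)+\dots+A(j_kU) \]
is contained in a sum of at most $r$ sets $Av$ with $v\in\pm G_1\cdots G_s$. It
contains at least $QR^{-\kappa}$ terms of a progression of length $Q$ and common
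difference $b=yU$. Finally, $0<\norm b\leq2C^kR^{s+2}\leq R^{s+3}$.
\end{proof}

\section{Non-concentration on affine subspaces}
\label{sc:noncon}

From now on $\mu$ satisfies the hypotheses of Theorem~\ref{thm:qual}, and all
constants may depend on $\mu$. We replace $\Gamma$ by the group it generates,
which has the same Zariski closure. Let $E$ be the linear span of $\Gamma$ in
$\Mat_d(\R)$, let $D=\dim E$, and let $\Lambda=E\cap\Mat_d(\Z)$, a lattice in
$E$. The next proposition will provide us with rich sets.

\begin{proposition}[Escape from affine subspaces]
\label{pr:escape}
There is $c>0$ such that $\mu_n(W)\ll e^{-cn}$, uniformly over all proper affine
subspaces $W$ of $E$.
\end{proposition}

Much more general estimates are known \cite{HS,BB}. We give a direct proof of
this special case, by an induction on dimension of the kind used in \cite{EMO}.

\subsection{Random matrix products}

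As $\Gbb$ is connected, every subgroup of finite index in $\Gamma$ is Zariski
dense in $\Gbb$. So $\Gamma$ is infinite, and it acts strongly irreducibly in
each irreducible real representation of $\Gbb$. A subgroup of $\SL_d(\Z)$ acting
strongly irreducibly on $\R^d$ has semisimple Zariski closure
\cite[Lemme~8.5]{BQ1}. Hence every real representation of $\Gbb$ is a direct sum
of irreducible ones, and $\Gamma$ acts on each of them with determinant one.

Irreducibility also gives $bE=\R^d$ for every nonzero row $b$. Let $\Gamma$ act
on the dual space $E^*$ by $(g\xi)(u)=\xi(ug)$. For each row $b$, the map sending
a column $v$ to the form $u\mapsto buv$ is equivariant, and the images of these
maps span $E^*$. Thus
\begin{equation}
\label{eq:dual}
E^*\text{ is a direct sum of copies of the $\Gamma$-module }\R^d.
\end{equation}
A linear form on $E$ that is constant on $\Gamma$ is fixed by $\Gamma$, so it is
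zero by \eqref{eq:dual}. In other words, no proper affine subspace of $E$
contains $\Gamma$.

The following theorem is due to Furstenberg \cite{Fu}; see
\cite[Part~A, Chapter~III]{BL}.

\begin{theorem}[Positivity of the top exponent]
\label{thm:furstenberg}
Let $V$ be a Euclidean space, and let $\omega$ be a probability measure on
$\SL(V)$ with a finite exponential moment, whose support generates an unbounded
and strongly irreducible group. Then the top Lyapunov exponent
$\lambda_1(\omega)$ is positive, and $\frac1n\int\log\norm{gv}\dd\omega^{*n}(g)$
tends to $\lambda_1(\omega)$ uniformly over unit vectors $v\in V$.
\end{theorem}

We use it through a standard consequence.

\begin{lemma}
\label{lm:contract}
Let $\omega$ be as above and $0<\lambda<\lambda_1(\omega)$. There is $n_0\geq1$
such that, for every sufficiently small $\sigma>0$ and all $v\neq0$,
\begin{equation}
\label{eq:contract}
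\int\norm{gv}^{-\sigma}\dd\omega^{*n_0}(g)
\leq e^{-\sigma\lambda n_0}\norm v^{-\sigma}.
\end{equation}
In particular, for some $c>0$ and uniformly in $v\neq0$,
\begin{equation}
\label{eq:grow}
\omega^{*n}\{g\mid\norm{gv}\leq\norm v\}\ll e^{-cn}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $n_0$ so that, for every unit vector $v$, the function
$\phi(g)=\log\norm{gv}$ has $\omega^{*n_0}$-integral at least $\lambda n_0+1$.
We have $\abs\phi\leq\dim V\cdot\log\norm g$ and
$e^{-\sigma\phi}\leq1-\sigma\phi+\sigma^2\phi^2e^{\sigma\abs\phi}$. For small
$\sigma$, the integral of $e^{-\sigma\phi}$ is therefore at most
$1-\sigma(\lambda n_0+1)+O(\sigma^2)\leq e^{-\sigma\lambda n_0}$. This is
\eqref{eq:contract}. By iteration,
$\int\norm{gv}^{-\sigma}\dd\omega^{*n}\ll e^{-\sigma\lambda n}$, the fewer than
$n_0$ leftover steps costing a bounded factor. Markov's inequality gives
\eqref{eq:grow}.
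\end{proof}

\subsection{Escaping from affine subspaces}

\begin{proof}[Proof of Proposition~\ref{pr:escape}]
For $0\leq k<D$, let $p_k(n)$ be the supremum of $\mu_n(W)$ over affine subspaces
$W\subset E$ of dimension at most $k$, and let $p_{-1}=0$. Each $p_k$ is
non-increasing in $n$. By induction on $k$, it is enough to prove that for some
$c>0$,
\begin{equation}
\label{eq:induction}
p_k(2n)^2\leq p_{k-1}(n)+O(e^{-cn}).
\end{equation}
Replacing $W$ by the affine span of $W\cap\Gamma$, we only need to consider
subspaces $W$ of dimension $k$ spanned by points $g_0,\dots,g_k$ of $\Gamma$.

Let $\Gamma$ act on $E\oplus\R$ by $g(u,\tau)=(gu,\tau)$. Fix, independently of
$W$, a decomposition of $\bigwedge^{k+1}(E\oplus\R)$ into irreducible summands.
The nonzero vector
\[ w=(g_0,1)\wedge\dots\wedge(g_k,1) \]
belongs to the invariant lattice $\bigwedge^{k+1}(\Lambda\oplus\Z)$. Hence
$g\in\Gamma$ satisfies $gW=W$ if and only if $gw=\pm w$. If the orbit $\Gamma w$
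were finite, $w$ would be fixed by a subgroup of finite index, hence by $\Gamma$.
Then $W$ would contain $\Gamma g_0=\Gamma$, which we have excluded. So the orbit
is an infinite subset of a lattice, and the component $v$ of $w$ in some
irreducible summand $V$ has an unbounded orbit.

Lemma~\ref{lm:contract} applies to the actions on $V$ of $\mu$ and of its image
under $g\mapsto g^{-1}$. Let $v'\in V\setminus\{0\}$. If $\norm v\leq\norm{v'}$,
the equation $hv'=v$ implies $\norm{hv'}\leq\norm{v'}$. Otherwise it implies
$\norm{h^{-1}v}\leq\norm v$. In both cases \eqref{eq:grow} gives
\begin{equation}
\label{eq:atoms}
\mu_n\{h\mid h^{-1}v=v'\}\ll e^{-cn}.
\end{equation}
Since $\mu_{2n}=\mu_n*\mu_n$, the Cauchy--Schwarz inequality yields
\[ \mu_{2n}(W)^2\leq
\iint\mu_n(h_1^{-1}W\cap h_2^{-1}W)\dd\mu_n(h_1)\dd\mu_n(h_2). \]
The integrand is at most $p_{k-1}(n)$ unless $h_1^{-1}W=h_2^{-1}W$. In that case
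$h_1^{-1}v=\pm h_2^{-1}v$, an event of probability $O(e^{-cn})$ by
\eqref{eq:atoms}. This proves \eqref{eq:induction}.
\end{proof}

\begin{corollary}
\label{cr:rich}
There are an integer $L\geq2$ and $\kappa\in(0,1)$ such that, for $m$ large and
$R=L^m$,
\begin{enumerate}
\item $\mu_m\{g\mid\norm g>R\}\leq R^{-5\kappa}$;
\item if $X\subset\Gamma$ and $\mu_m(X)\geq R^{-3\kappa}$, then $X\cap\Ball(R)$
spans $E$ affinely and is $(R,\kappa)$-rich.
\end{enumerate}
\end{corollary}

\begin{proof}
By the moment assumption and Markov's inequality,
$\mu_m\{\norm g>L^m\}\leq e^{-m}$ if $L$ is large. For $\kappa$ small and $m$
large, we thus have (i), and also $\mu_m(W)\leq R^{-5\kappa}$ for all proper
affine subspaces $W\subset E$. In (ii), the set $X\cap\Ball(R)$ has measure at
least $R^{-4\kappa}$, so it cannot be covered by fewer than $R^\kappa$ proper
affine subspaces. For $b\neq0$, the preimages of points and hyperplanes under the
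surjection $E\to\R^d$, $u\mapsto bu$, are such subspaces. This proves (ii).
\end{proof}

\section{Progressions of large Fourier coefficients}
\label{sc:fourier}

For the rest of the paper, $L$ and $\kappa$ are given by
Corollary~\ref{cr:rich}, and $R=L^m$. In this section we combine that corollary
with Theorem~\ref{thm:sumprod} to prove the first half of
Theorem~\ref{thm:main}.

\begin{proposition}[First step: concentration in a short arc]
\label{pr:step1}
For every integer $M\geq1$ there are an integer $\ell\geq1$ and $\delta>0$ such
that the following is true for $m$ large. Let $\nu$ be a probability measure on
$\T^d$, and suppose that
\[ \abs{\widehat{\mu_{\ell m}*\nu}(a)}\geq R^{-\delta}
\quad\text{for some }a\in\Z^d\text{ with }0<\norm a\leq R. \]
Then there are $b\in\Z^d$ with $0<\norm b\leq R^{\ell+2}$ and an arc $J\subset\T$
of length $R^{-M}$ such that
\[ \nu\{y\mid by\in J\}\geq R^{-2\kappa}. \]
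\end{proposition}

What matters is that the exponent $2\kappa$ does not depend on $M$.

\subsection{Sets of small doubling}

The additive energy $\Ecal(A)$ of a finite set $A$ is the number of solutions in
$A$ of $\alpha_1-\alpha_2=\alpha_3-\alpha_4$. We need the following facts, for
which we refer to \cite[\S2.5, \S6.5 and \S2.4]{TV}.

\begin{theorem}[Sumset estimates]
\label{thm:additive}
Let $A$, $S$, $X$ denote finite nonempty subsets of $\Z^d$, and let $K\geq2$.
\begin{enumerate}
\item \textup{(Balog--Szemer\'edi--Gowers)} If $\Ecal(A)\geq\abs A^3/K$, there is
$S\subset A$ such that $\abs S\geq K^{-C_*}\abs A$ and
$\abs{S+S}\leq K^{C_*}\abs S$. Here $C_*$ is an absolute constant.
\item \textup{(Pl\"unnecke--Ruzsa)} If $\abs{S+S}\leq K\abs S$, then a sum of $k$
sets, each equal to $S$ or $-S$, has at most $K^k\abs S$ elements.
\item \textup{(Ruzsa covering)} If $\abs{X+S}\leq K\abs S$, then $X$ is covered
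by at most $K$ translates of $S-S$.
\end{enumerate}
\end{theorem}

For a probability measure $\nu$ on $\T^d$, put
\[ \Spec(\nu,t)=\{b\in\Z^d\mid\abs{\hat\nu(b)}\geq t\}. \]
Let $\eta$ be a probability measure on this set, and let $\eta\mm\eta$ be the law
of the difference of two independent samples of $\eta$. For suitable complex
numbers $c_b$ of modulus one, the Cauchy--Schwarz inequality gives
\[ t^2\leq\Bigl|\int\sum_b\eta(b)c_be(by)\dd\nu(y)\Bigr|^2
\leq\sum_{b,b'}\eta(b)\eta(b')\abs{\hat\nu(b-b')}, \]
and therefore
\begin{equation}
\label{eq:spec}
(\eta\mm\eta)\bigl(\Spec(\nu,t^2/2)\bigr)\geq t^2/2.
\end{equation}
In the next lemma we iterate this inequality until the sets involved stop
growing, as in the proof of the asymmetric Balog--Szemer\'edi--Gowers theorem
\cite[\S2.6]{TV}.

\begin{lemma}[Small doubling among large coefficients]
\label{lm:doubling}
Given $\eps>0$ and $N\geq1$, there is $\delta=\delta(\eps,N)>0$ such that the
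following is true for $R$ large. Let $\nu$ and $\eta$ be probability measures on
$\T^d$ and $\Z^d$ with
\[ \eta\bigl(\Spec(\nu,R^{-\delta})\cap\Ball(R^N)\bigr)\geq R^{-\delta}. \]
Then there are $S\subset\Spec(\nu,R^{-\eps})\cap\Ball(R^{N+1})$ and $z\in\Z^d$
such that
\[ \abs{S+S}\leq R^\eps\abs S\quad\text{and}\quad\eta(S+z)\geq R^{-\eps}. \]
\end{lemma}

\begin{proof}
Fix an integer $k\geq2C_*d(N+1)/\eps$. Put $K=R^{2^{k+1}\delta}$, with $\delta$
so small that $K^{k+2C_*}\leq R^{\eps/2}$. Let $t_0=R^{-\delta}$,
$t_{i+1}=t_i^2/2$, and $X_i=\Spec(\nu,t_i)\cap\Ball(2^iR^N)$. For $R$ large and
$0\leq i\leq k$, we have
\[ X_i\subset\Spec(\nu,R^{-\eps})\cap\Ball(R^{N+1}),\qquad
\abs{X_i}\leq R^{d(N+1)},\qquad 1+\log\abs{X_i}\leq Kt_i. \]

If a measure $\theta$ satisfies $\theta(X_i)\geq t_i$, then $K\theta$ dominates
the uniform probability measure on some subset of $X_i$. Indeed, otherwise the
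$j$-th largest atom of $\theta$ in $X_i$ would be less than $1/(Kj)$ for every
$j$, giving $\theta(X_i)<(1+\log\abs{X_i})/K$. Using this remark and
\eqref{eq:spec}, we construct nonempty sets $A_i\subset X_i$, for $0\leq i\leq k$,
whose uniform probability measures $\eta_i$ satisfy
\begin{equation}
\label{eq:dominate}
\eta_0\leq K\eta\quad\text{and}\quad\eta_{i+1}\leq K(\eta_i\mm\eta_i).
\end{equation}
For some $i<k$ we have $\abs{A_{i+1}}\leq R^{d(N+1)/k}\abs{A_i}$, and then
\[ \Ecal(A_i)=\abs{A_i}^4\norm{\eta_i\mm\eta_i}_2^2
\geq\frac{\abs{A_i}^4}{K^2\abs{A_{i+1}}}
\geq\frac{\abs{A_i}^3}{K^2R^{d(N+1)/k}}. \]
Put $K'=K^{2C_*}R^{\eps/2}$, so that $K^kK'\leq R^\eps$. By
Theorem~\ref{thm:additive}(i), there is $S\subset A_i$ with
$\abs{S+S}\leq K'\abs S$ and $\eta_i(S)\geq1/K'$. For any probability measure
$\theta$,
\[ \max_z(\theta\mm\theta)(S+z)\leq\max_z\theta(S+z). \]
So \eqref{eq:dominate} gives $\max_z\eta(S+z)\geq K^{-k}\eta_i(S)\geq R^{-\eps}$.
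\end{proof}

\subsection{From a progression to an arc}

\begin{proof}[Proof of Proposition~\ref{pr:step1}]
Let $s$ and $r$ be given by Theorem~\ref{thm:sumprod}, and set
\[ \ell=s+1,\qquad\eps=\frac{\kappa}{20sr},\qquad K=R^\eps,\qquad Q=R^M. \]
With the notation of Lemma~\ref{lm:doubling}, define $\eps_\ell=\eps$ and, for
$i=\ell-1,\dots,0$,
\[ \eps_i=\tfrac12\min\bigl\{\eps_{i+1},\,\delta(\eps_{i+1},2i+2)\bigr\}. \]
We prove the proposition with $\delta=\eps_0$. Write
$\nu_i=\mu_{(\ell-i)m}*\nu$, so that $\nu_\ell=\nu$ and
\begin{equation}
\label{eq:average}
\hat\nu_i(b)=\int\hat\nu_{i+1}(bg)\dd\mu_m(g).
\end{equation}

\smallskip
\noindent\underline{Step 1:} A chain of sets of small doubling.\\
Starting from $S_0=\{a\}$, we construct nonempty sets
\[ S_i\subset\Spec(\nu_i,R^{-\eps_i})\cap\Ball(R^{2i+1}),\qquad
\abs{S_i+S_i}\leq K\abs{S_i}\qquad(0\leq i\leq\ell), \]
and $(R,\kappa)$-rich sets $G_0,\dots,G_s$ such that, writing $H_i=S_i-S_i$,
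\begin{equation}
\label{eq:cover}
\text{for }g\in G_i,\text{ the set }H_ig\text{ is covered by at most }K^5
\text{ translates of }H_{i+1}.
\end{equation}
Suppose that $S_i$ has been constructed. Let $\eta$ be the law of $bg$, where $b$
is uniform in $S_i$ and $g$ is independent of $b$ with law $\mu_m$. By
\eqref{eq:average}, we have $\abs{\hat\nu_{i+1}(bg)}\geq R^{-\eps_i}/2$ with
probability at least $R^{-\eps_i}/2$. With Corollary~\ref{cr:rich}(i), this gives
\[ \eta\bigl(\Spec(\nu_{i+1},R^{-2\eps_i})\cap\Ball(R^{2i+2})\bigr)
\geq R^{-2\eps_i}. \]
Lemma~\ref{lm:doubling} provides $S_{i+1}$, together with $z_i\in\Z^d$ such that
$\eta(S_{i+1}+z_i)\geq1/K$. Consider the matrices $g\in\Gamma$ for which
\[ S'=\{b\in S_i\mid bg\in S_{i+1}+z_i\} \]
has at least $\abs{S_i}/(2K)$ elements. They form a set of $\mu_m$-measure at
least $1/(2K)\geq R^{-3\kappa}$, so those of norm at most $R$ form a rich set
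$G_i$. For $g\in G_i$, Theorem~\ref{thm:additive}(ii) gives
$\abs{H_i+S'}\leq K^3\abs{S_i}\leq K^5\abs{S'}$. Hence $H_i$ is covered by at
most $K^5$ translates of $S'-S'$. As $(S'-S')g\subset H_{i+1}$, we obtain
\eqref{eq:cover}.

\smallskip
\noindent\underline{Step 2:} A progression in the last set.\\
The set $A=aG_0$ lies in $\Ball(R^2)$ and has at least $R^\kappa$ elements. It is
contained in $S_1+z_0$, hence in a translate of $H_1$. By \eqref{eq:cover}, for
every $v\in\pm G_1\cdots G_s$, the set $Av$ is covered by at most $K^{5s}$
translates of $H_\ell$.

By Theorem~\ref{thm:sumprod}, a sum of at most $r$ such sets contains a set $P$
of at least $QR^{-\kappa}$ terms of a progression $z+b,\dots,z+Qb$, where
$0<\norm b\leq R^{\ell+2}$. Using Theorem~\ref{thm:additive}(ii) again, we find
\[ \abs{P+S_\ell}\leq K^{5sr}K^{2r+1}\abs{S_\ell}\leq K^{8sr}\abs{S_\ell}. \]
So some point of $P+S_\ell$, which we write as $z+z'$, has at least
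$K^{-8sr}\abs P$ representations. In other words, $z'-jb\in S_\ell$ for at least
$K^{-8sr}\abs P$ values of $j\in\{1,\dots,Q\}$. Since
$S_\ell\subset\Spec(\nu,1/K)$,
\begin{equation}
\label{eq:progression}
\sum_{j=1}^Q\abs{\hat\nu(z'-jb)}^2\geq K^{-8sr-2}QR^{-\kappa}
\geq QR^{-3\kappa/2}.
\end{equation}

\smallskip
\noindent\underline{Step 3:} Concentration.\\
The Fej\'er kernel $F(\theta)=\sum_{\abs j<2Q}(1-\frac{\abs j}{2Q})e(j\theta)$
satisfies $0\leq F(\theta)\ll Q(1+Q\abs\theta)^{-2}$. The left-hand side of
\eqref{eq:progression} is at most
\begin{align*}
2\sum_{\abs j<2Q}\Bigl(1-\frac{\abs j}{2Q}\Bigr)\abs{\hat\nu(z'-jb)}^2
&=2\iint e\bigl(z'(y-y')\bigr)F(by-by')\dd\nu(y)\dd\nu(y')\\
&\ll Q\sup_J\nu\{y\mid by\in J\},
\end{align*}
where $J$ ranges over arcs of length $1/Q$. The supremum is thus
$\gg R^{-3\kappa/2}$, and it exceeds $R^{-2\kappa}$ for $m$ large.
\end{proof}

\section{From concentration to a rational point}
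\label{sc:rational}

It remains to show that concentration in a very short arc forces the starting
point to be almost rational.

\begin{proposition}[Second step: rational approximation]
\label{pr:step2}
For every $\lambda\in(0,\lambda_1)$ there is an integer $M\geq1$ such that the
following is true for $m$ large. Let $x\in\T^d$, $n\geq m$ and
$b\in\Z^d\setminus\{0\}$. Suppose that
\[ (\mu_n*\delta_x)\{y\mid by\in J\}\geq R^{-2\kappa} \]
for some arc $J\subset\T$ of length $R^{-M}$. Then there are an integer $q\geq1$
and $x'\in(\frac1q\Z^d)/\Z^d$ such that
\[ q\leq(R^{D+1}\norm b)^d\quad\text{and}\quad
d(x,x')\leq(R^{D+1}\norm b)^de^{-\lambda(n-m)}. \]
\end{proposition}

\subsection{A drift inequality}

The group $\Gamma$ acts on the torus $\Xbb=\Hom(\Lambda,\T)$, which is the
quotient of $E^*$ by the lattice dual to $\Lambda$. Fix a decomposition
\eqref{eq:dual}, and define the norm of a vector of $E^*$ as the largest
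Euclidean norm of its components. Then $g\in\Gamma$ has operator norm $\norm g$
on $E^*$. For $\xi\in\Xbb$, let $\abs\xi$ be the least norm of a lift of $\xi$.
Fix also a basis $f_1,\dots,f_D$ of $\Lambda$, so that
$\abs\xi\asymp\max_j\abs{\xi(f_j)}$.

\begin{lemma}
\label{lm:drift}
For every $\lambda\in(0,\lambda_1)$ there is $\sigma>0$ such that, uniformly in
$\xi\in\Xbb\setminus\{0\}$ and $n\geq0$,
\[ \int\abs{g\xi}^{-\sigma}\dd\mu_n(g)
\ll e^{-\sigma\lambda n}\abs\xi^{-\sigma}+1. \]
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that every vector of $E^*$ of norm at most $\rho$ is a
shortest lift of its image in $\Xbb$. Let $v$ be a shortest lift of $\xi$. If
$\norm g\norm v\leq\rho$, then $\abs{g\xi}=\norm{gv}$. Otherwise,
$\abs{g\xi}\geq\abs\xi/\norm{g^{-1}}\geq\rho\norm g^{-d}$. In both cases,
\[ \abs{g\xi}^{-\sigma}\leq\norm{gv}^{-\sigma}+\rho^{-\sigma}\norm g^{d\sigma}. \]
Apply \eqref{eq:contract} to the largest component of $v$, with $\sigma$ so small
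that $\norm g^{d\sigma}$ is $\mu$-integrable. We get
\[ \int\abs{g\xi}^{-\sigma}\dd\mu_{n_0}(g)
\leq e^{-\sigma\lambda n_0}\abs\xi^{-\sigma}+O(1). \]
Iterating proves the lemma when $n_0$ divides $n$. The leftover steps cost a
bounded factor, because
$\abs{g\xi}^{-\sigma}\leq\norm g^{d\sigma}\abs\xi^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:step2}]
Take $\sigma$ from Lemma~\ref{lm:drift}, and choose $M$ such that
$\sigma(M-D)>D+3\kappa$. Consider the $\Gamma$-equivariant homomorphism
\[ \pi\colon\T^d\to\Xbb,\qquad\pi(y)(u)=buy. \]
Let $\nu=\mu_{n-m}*\delta_x$. By assumption, the set
\[ Y=\bigl\{y\in\T^d\bigm|\mu_m\{g\mid bgy\in J\}\geq R^{-3\kappa}\bigr\} \]
satisfies $\nu(Y)\geq R^{-2\kappa}-R^{-3\kappa}\geq R^{-3\kappa}$.

Let $y\in Y$. By Corollary~\ref{cr:rich}(ii), there is an affine basis
$g_0,\dots,g_D$ of $E$ in $\Gamma\cap\Ball(R)$ such that $bg_iy\in J$ for all
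$i$. The differences $u_i=g_i-g_0$, for $1\leq i\leq D$, then satisfy
$\abs{bu_iy}\leq R^{-M}$. Their coordinates in the basis $(f_j)$ form an
invertible matrix with integer entries $O(R)$. Let $p$ be the absolute value of
its determinant, so that $1\leq p\ll R^D$. By Cramer's rule, each $pf_j$ is a
combination of the $u_i$ with integer coefficients $O(R^{D-1})$. Hence, for $m$
large,
\[ \abs{p\,\pi(y)}\leq R^{D-M}. \]

By the pigeonhole principle, a single value of $p$ works for a set of points $y$
of $\nu$-measure $\gg R^{-D-3\kappa}$. We claim that $\xi=p\,\pi(x)$ satisfies
\begin{equation}
\label{eq:close}
\abs\xi\leq e^{-\lambda(n-m)}.
\end{equation}
This is clear if $\xi=0$. Otherwise, equivariance and Lemma~\ref{lm:drift} give
\[ R^{\sigma(M-D)-D-3\kappa}\ll\int\abs{p\,\pi(y)}^{-\sigma}\dd\nu(y)
\ll e^{-\sigma\lambda(n-m)}\abs\xi^{-\sigma}+1. \]
The exponent on the left is positive, so \eqref{eq:close} holds for $m$ large.

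The rows $pbf_j$ span $bE=\R^d$. Choose $d$ independent ones and form with them
an integer matrix $T$. Then $\norm T\ll R^D\norm b$, and \eqref{eq:close} gives
$d(Tx,0)\ll e^{-\lambda(n-m)}$. Put $q=\abs{\det T}\leq\norm T^d$. We have
$T^{-1}\Z^d\subset\frac1q\Z^d$ and $\norm{T^{-1}}\leq\norm T^{d-1}$. So $x$ is
within $O(\norm T^{d-1}e^{-\lambda(n-m)})$ of a point of $(\frac1q\Z^d)/\Z^d$.
For $m$ large, these are the required bounds.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda'\in(\lambda,\lambda_1)$. Let $M$ be given by
Proposition~\ref{pr:step2} for $\lambda'$, and let $\ell$ and $\delta$ be given
by Proposition~\ref{pr:step1} for this $M$. Put
\[ m=\Bigl\lceil C'\log\frac{\norm a}{t}\Bigr\rceil. \]
Since $\norm a/t\geq2$, we can choose $C'=C'(\mu,\lambda)$ so that $m$ is large
enough for both propositions, $\norm a\leq R$, and $R^{-\delta}\leq t$. If $C$ is
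large, then $n\geq(\ell+1)m$.

Apply Proposition~\ref{pr:step1} to $\nu=\mu_{n-\ell m}*\delta_x$, and then
Proposition~\ref{pr:step2} with $n-\ell m$ in place of $n$. As
$\norm b\leq R^{\ell+2}$, we obtain $x'\in(\frac1q\Z^d)/\Z^d$ with
\[ q\leq e^{O(m)}\quad\text{and}\quad d(x,x')\leq e^{O(m)-\lambda'n}, \]
where the implied constants depend only on $\mu$ and $\lambda$. For $C$ large
enough, the first bound is at most $(\norm a/t)^C$ and the second is at most
$e^{-\lambda n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
If $\mu_n*\delta_x$ does not tend to the Haar measure, there are $a\neq0$ and
$t\in(0,1/2)$ such that $\abs{\widehat{\mu_n*\delta_x}(a)}\geq t$ for infinitely
many $n$. By Theorem~\ref{thm:main}, $x$ is then at distance zero from the finite
set of rational points with denominator at most $(\norm a/t)^C$. So $x$ is
rational.
\end{proof}

\section{Conclusion}

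We end with two comments on the scope of the method.

\subsection{The role of integrality}

The proof is short because it exploits the integrality of the matrices from the
start. The growth arguments of Section~\ref{sc:sumprod} stop because a ball
contains few integer points. They need no information about neighborhoods of
subspaces, singular values or nearly singular matrices, and so proximality never
comes up. In exchange, we do not recover the Fourier decay theorem for general
measures on real simple algebras \cite[Theorem~2.1]{HS}.

\subsection{Weaker assumptions}

Theorem~\ref{thm:main} has been extended to strongly irreducible groups with
disconnected Zariski closure \cite{HLL} and, in a suitable form, to all groups
with semisimple Zariski closure \cite{HS2}. Lemmas~\ref{lm:dilates},
\ref{lm:ratio} and~\ref{lm:doubling} involve no assumption on the group, and it
would be interesting to use them to shorten the proofs of these extensions.

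\begin{thebibliography}{99}

\bibitem{BB}
O.~Becker and E.~Breuillard.
\newblock Uniform spectral gaps, non-abelian Littlewood--Offord and
anti-concentration for random walks.
\newblock arXiv:2512.15364.

\bibitem{BQ1}
Y.~Benoist and J.-F. Quint.
\newblock Mesures stationnaires et ferm\'es invariants des espaces homog\`enes.
\newblock {\em Ann. of Math. (2)}, 174(2):1111--1162, 2011.

\bibitem{BQ3}
Y.~Benoist and J.-F. Quint.
\newblock Stationary measures and invariant subsets of homogeneous spaces (III).
\newblock {\em Ann. of Math. (2)}, 178(3):1017--1059, 2013.

\bibitem{BL}
P.~Bougerol and J.~Lacroix.
\newblock {\em Products of random matrices with applications to Schr\"odinger
operators}.
\newblock Birkh\"auser, Boston, 1985.

\bibitem{BFLM}
J.~Bourgain, A.~Furman, E.~Lindenstrauss, and S.~Mozes.
\newblock Stationary measures and equidistribution for orbits of nonabelian
semigroups on the torus.
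\newblock {\em J. Amer. Math. Soc.}, 24(1):231--280, 2011.

\bibitem{BGK}
J.~Bourgain, A.~A. Glibichuk, and S.~V. Konyagin.
\newblock Estimates for the number of sums and products and for exponential sums
in fields of prime order.
\newblock {\em J. London Math. Soc. (2)}, 73(2):380--398, 2006.

\bibitem{BKT}
J.~Bourgain, N.~Katz, and T.~Tao.
\newblock A sum-product estimate in finite fields, and applications.
\newblock {\em Geom. Funct. Anal.}, 14(1):27--57, 2004.

\bibitem{BK}
J.~Bourgain and S.~V. Konyagin.
\newblock Estimates for the number of sums and products and for exponential sums
over subgroups in fields of prime order.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 337(2):75--80, 2003.

\bibitem{EM}
G.~A. Edgar and C.~Miller.
\newblock Borel subrings of the reals.
\newblock {\em Proc. Amer. Math. Soc.}, 131(4):1121--1129, 2003.

\bibitem{EMa}
A.~Eskin and G.~Margulis.
\newblock Recurrence properties of random walks on finite volume homogeneous
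manifolds.
\newblock In {\em Random walks and geometry}, pages 431--444. de Gruyter, Berlin,
2004.

\bibitem{EMO}
A.~Eskin, S.~Mozes, and H.~Oh.
\newblock On uniform exponential growth for linear groups.
\newblock {\em Invent. Math.}, 160(1):1--30, 2005.

\bibitem{Fu}
H.~Furstenberg.
\newblock Noncommuting random products.
\newblock {\em Trans. Amer. Math. Soc.}, 108:377--428, 1963.

\bibitem{GK}
A.~A. Glibichuk and S.~V. Konyagin.
\newblock Additive properties of product sets in fields of prime order.
\newblock In {\em Additive combinatorics}, CRM Proc. Lecture Notes 43, pages
279--286. Amer. Math. Soc., 2007.

\bibitem{GKZ}
L.~Guth, N.~H. Katz, and J.~Zahl.
\newblock On the discretized sum-product problem.
\newblock {\em Int. Math. Res. Not.}, 2021(13):9769--9785, 2021.

\bibitem{He}
W.~He.
\newblock Discretized sum-product estimates in matrix algebras.
\newblock {\em J. Anal. Math.}, 139(2):637--676, 2019.

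\bibitem{HLL}
W.~He, T.~Lakrec, and E.~Lindenstrauss.
\newblock Equidistribution of affine random walks on some nilmanifolds.
\newblock arXiv:2103.06670.

\bibitem{HS}
W.~He and N.~de~Saxc\'e.
\newblock Linear random walks on the torus.
\newblock {\em Duke Math. J.}, 171(5):1061--1133, 2022. arXiv:1910.13421.

\bibitem{HS2}
W.~He and N.~de~Saxc\'e.
\newblock Semisimple random walks on the torus.
\newblock arXiv:2204.11453.

\bibitem{OR}
W.~O'Regan.
\newblock Bourgain's projection theorem over normed division algebras.
\newblock arXiv:2603.29145.

\bibitem{OSW}
W.~O'Regan, P.~Shmerkin, and H.~Wang.
\newblock Simple proofs of discretised projection theorems.
\newblock arXiv:2511.21656.

\bibitem{SGV}
A.~Salehi~Golsefidy and P.~P. Varj\'u.
\newblock Expansion in perfect groups.
\newblock {\em Geom. Funct. Anal.}, 22(6):1832--1891, 2012.

\bibitem{TV}
T.~Tao and V.~H. Vu.
\newblock {\em Additive combinatorics}.
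\newblock Cambridge Studies in Advanced Mathematics 105. Cambridge University
Press, 2006.

\end{thebibliography}

\end{document}
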